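\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CoR}{\ensuremath{\mathrm{CoR}}}
\newcommand{\FO}{\ensuremath{\mathrm{FO}^3}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}

\title{Optimal Succinctness Gaps between\\ Three-Variable Logic and the Calculus of Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Uezato and Nakamura recently showed that some formulas of three-variable logic (\FO) of size $m$ need $2^{m/8-1}$ compositions in the calculus of relations (\CoR). We determine the worst case up to a factor $1+o(1)$: it is $3^{m/6}$ when $6$ divides $m$, and an explicit constant multiple of this otherwise. The lower bound comes from an exact formula. For guarded single-quantifier queries, the least number of compositions equals a rectangle covering number, so complement, converse, nesting, and sharing give no further savings. We also prove that \CoR\ terms need size $2^{\Omega(m)}$ over a single binary relation, although circuits of size $2^{O(m/\log m)}$ exist there. This answers a question of Uezato and Nakamura. All lower bounds hold over finite structures.
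\end{abstract}

\section{Introduction}

By a theorem of Tarski, a binary query over binary relations is definable in \defn{three-variable first-order logic} (\FO) exactly when it is definable in the \defn{calculus of relations} (\CoR)~\cite{TG87}. The standard translation from \FO\ to \CoR\ has size $2^{O(m)}$ on formulas of size $m$~\cite{Nak22}. Because a composition is a Boolean matrix product, this translation gives subcubic model checking for \FO~\cite{NU26}, and the number of compositions is the number of matrix products performed.

Uezato and Nakamura~\cite{UN26} proved that an exponential blowup is necessary. Their theorem does not determine the base of the exponential, and it uses a vocabulary that grows with the formula. \textbf{We determine the worst-case number of compositions asymptotically, and we show that for terms the blowup is exponential already over one binary relation.}

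\subsection{Main results}

Sizes count syntax-tree nodes, as in~\cite{UN26}. A circuit is a term that may share subterms. Section~\ref{sec:prelim} gives the definitions.

\paragraph{The previous bound.}
The hard query of~\cite{UN26} is
\[
G_k(x,y):=\exists z\bigwedge_{i=1}^k\bigl[(P_i(x,y)\land Q_i(x,z))\lor(Q_i(x,y)\land P_i(x,z))\bigr].
\]
It has size $m=8k$, and every equivalent circuit has at least $2^{k-1}$ compositions~\cite[Theorem~1.1]{UN26}. This is about $1.09^m$.

\paragraph{Our hard family.}
For $k\ge1$ and $r\in\{0,1,2\}$, put
\[
\Delta_{k,r}(x,y):=\exists z\Bigl[\bigwedge_{i=1}^k\bigl(P_i(x,y)\lor Q_i(x,z)\lor R_i(z,y)\bigr)\land\bigwedge_{i=k+1}^{k+r}\bigl(Q_i(x,z)\lor R_i(z,y)\bigr)\Bigr].
\]
This formula has $L=3k+2r$ atoms and size $2L$. Its disjunctive normal form (DNF) has $3^k2^r$ clauses. That number is $M(L)$, the largest product of positive integers with sum $L$.

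\paragraph{Main result.}
Let $f(m)$ be the least integer such that every \FO\ query of size at most $m$ has an equivalent \CoR\ circuit with at most $f(m)$ compositions.

\begin{theorem}[The worst case; \S\ref{sec:main}]\label{thm:main}
As $m\to\infty$,
\[
\bigl(1-2^{-\Omega(m)}\bigr)\,M(\lfloor m/2\rfloor)\ \le\ f(m)\ \le\ M(\lfloor m/2\rfloor)+m .
\]
The lower bound is witnessed by $\Delta_{k,r}$, even if equivalence is required only on finite structures. The worst-case circuit size is $\Theta(3^{m/6})$, and the worst-case term size lies between $\Omega(3^{m/6})$ and $O(m3^{m/6})$.
\end{theorem}

Thus the optimal base is $3^{1/6}\approx1.2009$, for both terms and circuits.

\paragraph{Exact counts.}
Let $\mathbf P,\mathbf Q,\mathbf R$ be finite sets of relation symbols, with $\mathbf R$ disjoint from $\mathbf P\cup\mathbf Q$. Write $\mathbf P(u,v)$ for the set of symbols of $\mathbf P$ that hold at $(u,v)$, and likewise for $\mathbf Q$ and $\mathbf R$. A function $\theta\colon2^{\mathbf P}\times2^{\mathbf Q}\times2^{\mathbf R}\to\{0,1\}$ defines the query
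\[
\Phi_\theta(x,y):=\exists z\ \theta\bigl(\mathbf P(x,y),\mathbf Q(x,z),\mathbf R(z,y)\bigr).
\]
Call $\theta$ \defn{guarded} if it vanishes whenever its second or third argument is empty. Let $\cov(\theta)$ be the least number of rectangles $\mathcal B'\times\mathcal C'\subseteq2^{\mathbf Q}\times2^{\mathbf R}$ such that, for every $\alpha$, the set $\{(\beta,\gamma):\theta(\alpha,\beta,\gamma)=1\}$ is a union of some of them.

\begin{theorem}[Exact formula; \S\ref{sec:main}]\label{thm:exact}
If $\theta$ is guarded, the least number of compositions in a circuit for $\Phi_\theta$ is exactly $\cov(\theta)$. The same holds for terms, and over finite structures.
\end{theorem}

For example, one more atom in $G_k$ removes the factor of two between the bound of~\cite{UN26} and the DNF.

\begin{corollary}\label{cor:exact}
Adding the conjunct $R(z,y)$ to the body of $G_k$ gives a query that needs exactly $2^k$ compositions. Adding $Q_0(x,z)\land R_0(z,y)$ to the body of $\Delta_{k,0}$ gives a query that needs exactly $3^k$.
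\end{corollary}

\paragraph{Over a single binary relation.}
Over one relation $E$, the worst-case circuit size drops to $2^{\Theta(m/\log m)}$~\cite[Theorem~1.3]{UN26}. Uezato and Nakamura ask whether a subexponential bound also holds for terms. It does not. Put $\varphi_0(x,y):=E(y,x)$ and
\begin{multline*}
\varphi_{i+1}(x,y):=\neg\exists z\,\Bigl[\varphi_i(x,z)\land\neg E(z,z)\land{}\\
\bigl((E(x,y)\land E(y,z))\lor(\neg E(x,y)\land E(z,y))\bigr)\Bigr],
\end{multline*}
where $\varphi_i(x,z)$ is $\varphi_i(x,y)$ with $y$ and $z$ exchanged throughout. Then $|\varphi_d|=14d+1$, and $\varphi_d$ has a circuit of size $O(d)$.

\begin{theorem}[Terms over one relation; \S\ref{sec:single}]\label{thm:single}
For $d\ge1$, every \CoR\ term that agrees with $\varphi_d$ on all finite structures has at least $2^d$ occurrences of $E$. There is also a sentence of size $14d+8$ such that every \CoR\ equation with the same finite models has at least $2^{d-2}$ occurrences of $E$. Hence the worst-case term size over one binary relation is $2^{\Theta(m)}$.
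\end{theorem}

\paragraph{Domain size.}
The bound for $G_k$ was known on each domain size $n\ge ck4^k$, and the optimality of this threshold was left open~\cite[Proposition~1.2]{UN26}. We lower it by a factor of $2^k$.

\begin{proposition}[Domain size; \S\ref{sec:domain}]\label{prop:domain}
There is a constant $c$ such that, for $k\ge1$ and $n\ge ck2^k$, every circuit that computes $G_k$ on all $n$-element structures has at least $2^{k-1}$ compositions.
\end{proposition}

The conclusion fails for $n<2^k/(8k)$~\cite{UN26}, so the threshold is now known within a factor $O(k^2)$.

\paragraph{What remains open.}
We do not determine the exact number of compositions for $G_k$ itself. It is not guarded, and its optimum remains between $2^{k-1}$ and $2^k$. We also leave open the factor $m$ for terms in Theorem~\ref{thm:main} and the optimal base in Theorem~\ref{thm:single}.

\subsection{Limits of the earlier arguments}

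The proof in~\cite{UN26} uses a colored complete graph in which every pair sees every pattern of two colors. A \emph{fold} removes one color at one vertex, and some composition must notice each fold. This gives one test per color, and a composition can notice two tests, one in the row and one in the column of that vertex. To reach $3^k$ we need a test for each \emph{triple} of colors, and we must avoid the factor of two.

For Theorem~\ref{thm:single}, no circuit lower bound can suffice, because subexponential circuits exist. The encoding of many relations into one in~\cite{UN26} is also unsuitable. It is analyzed by a simulation that relies on sharing.

\subsection{Technical overview}

\paragraph{Folding at a pair.}
For each satisfying triple $(\alpha,\beta,\gamma)$ of $\theta$, our reference structure has pairs of profile $\alpha$ whose only satisfying pattern is $(\beta,\gamma)$. These pairs still see all the non-satisfying patterns. The fold removes $(\beta,\gamma)$ at one such pair. A composition that notices this must accept $(\beta,\gamma)$ and reject all non-satisfying patterns, so its operands describe a rectangle of a cover. We forbid the unwanted triangles with a power of the Petersen graph, using one coordinate for each.

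\paragraph{A measure for terms.}
Each level of $\varphi_d$ follows an edge forwards or backwards, according to the bit $E(x,y)$. We build a structure in which a composition that follows both directions at once retains no information about the previous level. We then define a weight on relations that is subadditive under all \CoR\ operations and doubles with each level.

\subsection{Related work}

The scheme of reference structures, folds, and noticing gates in \S\ref{sec:lower} and \S\ref{sec:domain} is due to Uezato and Nakamura~\cite{UN26}. Their colorings go back to Jipsen, Maddux, and Tuza~\cite{JMT95}. Nakamura~\cite{Nak22} used a query with clauses of width two, and what amounts to a fooling set~\cite{KN97}, to prove an exponential bound for the existential fragment of \CoR. Theorem~\ref{thm:exact} makes rectangle arguments available in the presence of complement. The function $M$ is familiar from Moon and Moser's bound on maximal cliques~\cite{MM65}.

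The weight in \S\ref{sec:single} is a formal complexity measure, in the spirit of the games of Adler and Immerman~\cite{AI03} and their use in modal logic~\cite{FHIK13}. Finite colorings with prescribed forbidden triangles are the subject of the flexible atom conjecture; see~\cite{Alm26}. Kneser-type graphs with randomly split color classes appear in that setting in~\cite{AMM08}. We do not need the conjecture, because our arguments tolerate additional colors.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:lower} proves Theorems~\ref{thm:main} and~\ref{thm:exact}, using the upper bound in Appendix~\ref{app:upper}. Section~\ref{sec:single} proves Theorem~\ref{thm:single}, and Section~\ref{sec:domain} proves Proposition~\ref{prop:domain}.

\section{Preliminaries}\label{sec:prelim}

All relation symbols are binary, and all domains are nonempty. \FO\ formulas use the variables $x,y,z$, equality, $\neg$, binary $\land$ and $\lor$, and quantifiers. Each atom, connective, and quantifier is one node. A \emph{query} is a formula with free variables among $x,y$.

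\CoR\ terms are built from relation symbols and the constants $\mathbf 0,\one,\id$ by union, intersection, complement $\overline X$, converse $X^\smile$, and composition
\[
X;Y:=\{(u,v):(u,z)\in X\text{ and }(z,v)\in Y\text{ for some }z\}.
\]
A circuit is a directed acyclic graph of these operations, in which a shared gate counts once. An equation $T_1=T_2$ holds in a structure if both sides denote the same relation.

We have $M(0)=M(1)=1$ and $M(3k+2r)=3^k2^r$ for $k\ge0$ and $r\in\{0,1,2\}$. For $L\ge1$, the increments $M(L+1)-M(L)$ are $1,1,1,2,3,3,6,9,9,\ldots$, which are positive and nondecreasing. Hence, for $a,b\ge1$,
\begin{equation}\label{eq:M}
M(a)M(b)\le M(a+b),\qquad M(a)+M(b)\le M(a+b-1)+1\le M(a+b).
\end{equation}

\section{The main lower bound}\label{sec:lower}

\subsection{Tests and rectangles}

Since $\Delta_{k,r}$ is not guarded, we work with restricted families of profiles. Families $\mathcal A\subseteq2^{\mathbf P}$, $\mathcal B\subseteq2^{\mathbf Q}$, $\mathcal C\subseteq2^{\mathbf R}$ are \defn{admissible} if, for all $\alpha\in\mathcal A$,
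\begin{enumerate}[label=(G\arabic*),nosep]
\item $\theta(\alpha,\varnothing,\gamma)=0$ for all $\gamma\in\mathcal C\cup\{\varnothing\}$;
\item $\theta(\alpha,\beta,\varnothing)=0$ for all $\beta\in\mathcal B\cup\{\alpha'\cap\mathbf Q:\alpha'\in\mathcal A\}$.
\end{enumerate}
The \defn{tests} are the elements of $\mathcal T:=\theta^{-1}(1)\cap(\mathcal A\times\mathcal B\times\mathcal C)$. A rectangle $\mathcal B'\times\mathcal C'$ \defn{serves} the test $(\alpha,\beta,\gamma)$ if it contains $(\beta,\gamma)$ and $\{\alpha\}\times\mathcal B'\times\mathcal C'\subseteq\mathcal T$.

\begin{proposition}\label{prop:cover}
Fix admissible families. If a circuit with $g$ compositions computes $\Phi_\theta$ on all finite structures, then there are at most $g$ rectangles that together serve every test.
\end{proposition}

The next three subsections prove this proposition. We may assume $\mathcal T\ne\varnothing$.

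\subsection{The reference structure}

\paragraph{Shapes.}
Let $K$ be the set of $2$-subsets of $\{1,\ldots,5\}$. Two of them are equal, disjoint ($\mathsf d$), or meet in one point ($\mathsf m$). The group $S_5$ is transitive on the ordered pairs of each kind. For $a,b,c\in\{\mathsf d,\mathsf m\}$, a pair of kind $a$ has a point at kinds $b$ and $c$ from its two ends, unless $a=b=c=\mathsf d$. The following table gives such a point in each case.
\[
\begin{array}{c|cccc}
\text{pair}&(\mathsf d,\mathsf d)&(\mathsf d,\mathsf m)&(\mathsf m,\mathsf d)&(\mathsf m,\mathsf m)\\\hline
(12,34)&\text{none}&35&15&13\\
(12,13)&45&34&24&14
\end{array}
\]

Introduce \defn{labels} $e_t$ for $t\in\mathcal T$, $q_\beta$ for $\beta\in\mathcal B$, and $r_\gamma$ for $\gamma\in\mathcal C$. Let $\mathcal I$ consist of the following sets of labels:
\begin{itemize}[nosep]
\item all singletons;
\item $\{e_t,q_{\beta'},r_{\gamma'}\}$, whenever $t=(\alpha,\beta,\gamma)$ and $(\alpha,\beta',\gamma')\in\mathcal T\setminus\{t\}$;
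\item $\{e_t,e_{t'},r_\gamma\}$, for all $t,t'\in\mathcal T$, possibly equal, and all $\gamma\in\mathcal C$.
\end{itemize}
The \defn{shape} of a pair in $K^{\mathcal I}$ is the vector of its coordinatewise kinds. The group $S_5^{\mathcal I}$ is transitive on the pairs of each shape. Give a label $\ell$ the shape $s(\ell)$ that is $\mathsf d$ at the coordinates $J\ni\ell$ and $\mathsf m$ elsewhere. The singletons make these shapes distinct. By the table, a triangle with shapes $s(\ell),s(\ell'),s(\ell'')$ exists exactly when no member of $\mathcal I$ contains $\{\ell,\ell',\ell''\}$.

\paragraph{Colors.}
Put $V:=K^{\mathcal I}\times\{1,\ldots,n\}$. A pair in $V$ has the shape of its projection to $K^{\mathcal I}$. Assign a bit to each unordered pair of distinct vertices, so that the following holds.
\begin{quote}
(Ext) Given three distinct vertices and a point $\kappa\in K^{\mathcal I}$, there is a fourth vertex over $\kappa$ with any prescribed bits to the three.
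\end{quote}
Independent uniform bits fail with probability at most $8|V|^3|K^{\mathcal I}|(7/8)^{n-3}$, so such an assignment exists for large $n$.

For $u\ne v$, the \defn{color} $\chi(u,v)$ consists of the shape and the bit of the pair. Loops get the separate color $\id$. We identify a label $\ell$ with the color $(s(\ell),1)$. In the reference structure $\mathcal M_0$, pairs of color $e_{(\alpha,\beta,\gamma)}$, $q_\beta$, and $r_\gamma$ satisfy exactly the symbols in $\alpha$, $\beta$, and $\gamma$, respectively. All other pairs satisfy no symbol.

\paragraph{Wedges.}
A \defn{wedge} at $(u,v)$ is a pair $(\chi(u,z),\chi(z,v))$ with $z\notin\{u,v\}$. By transitivity and (Ext), the set of wedges at $(u,v)$ depends only on $c=\chi(u,v)$. Call it $W(c)$. For $c\ne\id$, it consists of all pairs of colors whose shapes form a triangle with the shape of $c$, with arbitrary bits. The set $W(\id)$ consists of all $(c,c)$ with $c\ne\id$. For $t=(\alpha,\beta,\gamma)$, the choice of $\mathcal I$ gives:
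\begin{enumerate}[label=(W\arabic*),nosep]
\item each of $(q_{\beta'},r_{\gamma'})$ and $(r_{\gamma'},q_{\beta'})$ lies in $W(e_t)$ if and only if $\theta(\alpha,\beta',\gamma')=0$ or $(\beta',\gamma')=(\beta,\gamma)$;
\item $(q_{\beta'},q_{\beta''})\in W(e_t)$ if $\beta'\ne\beta''$, and $(r_{\gamma'},r_{\gamma''})\in W(e_t)$ if $\gamma'\ne\gamma''$;
\item $(e_{t'},r_{\gamma'})\notin W(e_t)$ for all $t'$ and $\gamma'$.
\end{enumerate}

By induction, every gate computes on $\mathcal M_0$ a union of color classes. We call the corresponding set of colors its \defn{table}. Boolean operations act on tables in the obvious way, converse fixes them, and
\begin{equation}\label{eq:table}
c\in X;Y\iff(\id\in X\land c\in Y)\ \lor\ (c\in X\land\id\in Y)\ \lor\ W(c)\cap(X\times Y)\ne\varnothing .
\end{equation}

\subsection{Folds}

Fix a test $t=(\alpha,\beta,\gamma)$ and a pair $(x_0,y_0)$ of color $e_t$. Let $Z$ be the set of $z$ with $\chi(x_0,z)=q_\beta$ and $\chi(z,y_0)=r_\gamma$. The \defn{fold} of $t$ sets the bit of $\{z,y_0\}$ to $0$ for every $z\in Z$. Let $\chi_t$ be the new coloring, and let $\mathcal M_t$ be the structure obtained from $\chi_t$ by the same rule as before. The pair $(x_0,y_0)$ keeps its color.

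\begin{lemma}[Wedges after a fold]\label{lem:wedge}
Under $\chi_t$, the wedge sets at $(x_0,y_0)$ and $(y_0,x_0)$ are $W(e_t)\setminus\{(q_\beta,r_\gamma)\}$ and $W(e_t)\setminus\{(r_\gamma,q_\beta)\}$, respectively. At every other pair $(u,v)$, the wedge set is $W(\chi_t(u,v))$.
\end{lemma}
\begin{proof}
No shape changes, so every wedge at $(u,v)$ lies in $W(\chi_t(u,v))=W(\chi(u,v))$. At $(x_0,y_0)$, exactly the vertices with wedge $(q_\beta,r_\gamma)$ change their wedge, and none acquires that wedge. The pair $(y_0,x_0)$ is symmetric.

Now take another pair, possibly a loop, and a wedge that it had under $\chi$. If $y_0\notin\{u,v\}$, then (Ext) realizes the wedge by some $z\ne y_0$. The edges from $z$ to $u$ and $v$ avoid $y_0$, so they are unchanged. If $y_0\in\{u,v\}$, then $x_0\notin\{u,v\}$, and (Ext) realizes the wedge by some $z\notin\{x_0,y_0\}$ whose bit to $x_0$ is $0$. Then $z\notin Z$, so no edge at $z$ is changed.
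\end{proof}

\begin{lemma}[The fold changes the answer]\label{lem:answer}
$\Phi_\theta(x_0,y_0)$ is true in $\mathcal M_0$ and false in $\mathcal M_t$.
\end{lemma}
\begin{proof}
In $\mathcal M_0$, the wedge $(q_\beta,r_\gamma)$ exists by (W1). Suppose that $z$ is a witness in $\mathcal M_t$. By (G1) and (G2), $\mathbf R(z,y_0)$ is nonempty, so $(z,y_0)$ has a color $r_{\gamma'}$. By (G1), $\mathbf Q(x_0,z)$ is nonempty, so $(x_0,z)$ has a color $e_{t'}$ or $q_{\beta'}$. In particular, $z\notin\{x_0,y_0\}$. Property (W3) excludes $e_{t'}$. Property (W1) then forces $(\beta',\gamma')=(\beta,\gamma)$, and the fold has removed this wedge.
\end{proof}

\subsection{Each composition supplies one rectangle}

Consider a composition gate whose operands have tables $X$ and $Y$. It \defn{notices $t=(\alpha,\beta,\gamma)$ forwards} if $W(e_t)\cap(X\times Y)=\{(q_\beta,r_\gamma)\}$. It \defn{notices $t$ backwards} if this intersection is $\{(r_\gamma,q_\beta)\}$.

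\begin{lemma}[Unnoticed folds]\label{lem:unnoticed}
If no composition gate of a circuit notices $t$, then every gate with table $X$ computes $\{(u,v):\chi_t(u,v)\in X\}$ on $\mathcal M_t$.
\end{lemma}
\begin{proof}
Induct on the gates. The claim is immediate for inputs, constants, Boolean operations, and converse. For a composition, the witnesses $z\in\{u,v\}$ give the first two disjuncts of~\eqref{eq:table}. By Lemma~\ref{lem:wedge}, the other witnesses give the third disjunct, unless the removed wedge was the only element of $W(e_t)\cap(X\times Y)$. In that case the gate notices $t$.
\end{proof}

\begin{lemma}[One direction per gate]\label{lem:direction}
No gate notices one test forwards and another, or the same one, backwards.
\end{lemma}
\begin{proof}
Suppose that it notices $t=(\alpha,\beta,\gamma)$ forwards and $(\alpha',\beta',\gamma')$ backwards. Then $q_\beta,r_{\gamma'}\in X$ and $r_\gamma,q_{\beta'}\in Y$. If $\beta\ne\beta'$ or $\gamma\ne\gamma'$, then (W2) puts $(q_\beta,q_{\beta'})$ or $(r_{\gamma'},r_\gamma)$ in $W(e_t)\cap(X\times Y)$. Otherwise (W1) puts $(r_\gamma,q_\beta)$ there. Either way, the gate does not notice $t$ forwards.
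\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
By Lemmas~\ref{lem:answer} and~\ref{lem:unnoticed}, some gate notices each test. To a gate that notices tests forwards, assign the rectangle
\[
\{\beta':q_{\beta'}\in X\}\times\{\gamma':r_{\gamma'}\in Y\}.
\]
For a gate that notices tests backwards, exchange $X$ and $Y$. By Lemma~\ref{lem:direction}, each gate receives at most one rectangle. If the gate notices $(\alpha,\beta,\gamma)$, its rectangle contains $(\beta,\gamma)$. By (W1), it contains no $(\beta',\gamma')$ with $\theta(\alpha,\beta',\gamma')=0$. So it serves that test.
\end{proof}

\subsection{The tests for the hard queries}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
If $\theta$ is guarded, the full power sets are admissible, and Proposition~\ref{prop:cover} gives the lower bound. Conversely, take an optimal family of rectangles $\mathcal B_j\times\mathcal C_j$. Let $\mathcal A_j$ be the set of $\alpha$ with $\{\alpha\}\times\mathcal B_j\times\mathcal C_j\subseteq\theta^{-1}(1)$. There are composition-free terms $A_j,B_j,C_j$ stating that the $\mathbf P$-, $\mathbf Q$-, or $\mathbf R$-profile of a pair lies in $\mathcal A_j$, $\mathcal B_j$, or $\mathcal C_j$. Then $\Phi_\theta$ is equivalent to $\bigcup_j\bigl(A_j\cap(B_j;C_j)\bigr)$.
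\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds are Proposition~\ref{prop:upper}. For the lower bounds, write $\lfloor m/2\rfloor=3k+2r$ and consider $\Delta_{k,r}$. Identify profiles with sets of indices. The body is then true exactly when $\alpha\cup\beta\cup\gamma=\{1,\ldots,k+r\}$.

Let $\mathcal A,\mathcal B,\mathcal C$ consist of the profiles that contain fewer than $k/2$ of the indices $1,\ldots,k$. Two such sets cannot cover all indices, and $\mathbf P\cap\mathbf Q=\varnothing$. So the families are admissible.

Consider the tests in which $\alpha,\beta,\gamma$ are pairwise disjoint. Suppose that one rectangle serves two of them, $(\alpha,\beta,\gamma)$ and $(\alpha',\beta',\gamma')$. Then $(\alpha,\beta',\gamma)$ and $(\alpha,\beta,\gamma')$ are tests, so $\beta'\supseteq\beta$ and $\gamma'\supseteq\gamma$. By symmetry, $\beta=\beta'$ and $\gamma=\gamma'$, and therefore $\alpha=\alpha'$. Thus these tests need distinct rectangles.

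There are $3^k2^r$ partitions $(\alpha,\beta,\gamma)$ of the indices with $\alpha\subseteq\{1,\ldots,k\}$. In a uniformly random one, the number of indices up to $k$ in a given part is binomial with parameters $k$ and $1/3$. By Hoeffding's inequality, it reaches $k/2$ with probability at most $e^{-k/18}$. Proposition~\ref{prop:cover} now gives at least
\[
(1-3e^{-k/18})\,3^k2^r=\bigl(1-2^{-\Omega(m)}\bigr)M(\lfloor m/2\rfloor)
\]
compositions. This also bounds circuit size and term size from below.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Both queries are guarded, and their DNFs give the upper bounds. For the first, put $\pi_A:=\{P_i:i\in A\}\cup\{Q_i:i\notin A\}$ for $A\subseteq\{1,\ldots,k\}$. The body holds at $(\pi_A,\pi_B,\{R\})$ exactly when $B$ is the complement of $A$. So no rectangle serves two of these $2^k$ tests. For the second, the preceding proof applies to all $3^k$ partitions, with the guard symbols added to $\beta$ and $\gamma$.
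\end{proof}

\begin{remark}[Equations]
Let a new symbol $P_0$ hold on all colors $e_t$. The sentence $\forall x\forall y\,(\neg P_0(x,y)\lor\Delta_{k,r})$ holds in $\mathcal M_0$ and fails in every $\mathcal M_t$. By Lemma~\ref{lem:unnoticed}, an equation that holds in $\mathcal M_0$ also holds in $\mathcal M_t$ unless one of its compositions notices $t$. So equations for this sentence obey the same lower bound.
\end{remark}

\section{Terms over a single binary relation}\label{sec:single}

We first realize an arbitrary system of states in a finite structure. We then choose the states for $\varphi_d$ and define the measure.

\subsection{Realizing a system of states}

Let $\Sigma$ be a finite set of \defn{states}, and let $F\subseteq\Sigma^2$ be an irreflexive set of \defn{forbidden pairs}. Assume that some state $\bot$ occurs in no forbidden pair.

For $n\ge5$, put $V:=\mathbb F_3^n/\langle(1,\ldots,1)\rangle$, and let $g_1,\ldots,g_n$ be the images of the unit vectors. The group $S_n$ permutes the coordinates. Three of its orbits on $V$ are $\{0\}$, $O_1:=\{g_1,\ldots,g_n\}$, and $O_0:=-O_1$. Call the other orbits \defn{long}. Subtracting a most frequent entry shows that an element of a long orbit has a representative with at least $n/3$ zero entries and at least two nonzero entries.

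Put $F_1:=F$ and $F_0:=F^\smile$. For each orbit $O$, define the allowed pairs of states by
\[
N_{\{0\}}:=\{(p,p):p\in\Sigma\},\qquad N_{O_e}:=\Sigma^2\setminus F_e\quad(e=0,1),\qquad N_O:=\Sigma^2\quad(O\text{ long}).
\]

\begin{lemma}[Realization]\label{lem:realize}
For every sufficiently large $n$, there are a finite set $\Omega$ of at least three \defn{rows} and a map $\st\colon\Omega\times V\to\Sigma$ with the following properties.
\begin{enumerate}[label=(R\arabic*),nosep]
\item For distinct $x,x'\in\Omega$, we have $\{(\st(x,y),\st(x',y)):y\in V\}=\Sigma^2$.
\item For $x\in\Omega$, $y\in V$, and every orbit $O$, we have
\[
\{\st(x,y+v):v\in O\}=\{q:(\st(x,y),q)\in N_O\}.
\]
\item For $y\in V$ and $v\in O$, every pair in $N_O$ equals $(\st(x,y),\st(x,y+v))$ for at least two rows $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: a labeled group.}
Let $H$ be the vector space over $\mathbb F_3$ with basis $u_{p,j}$, where $p\in\Sigma$ and $j\in\{1,2,3\}$. Define $\tau\colon H\to\Sigma$ by $\tau(u_{p,j}):=p$, and $\tau(h):=\bot$ for all other $h$. Put
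\[
S:=H\setminus\{u_{q,j}-u_{p,j'}:(p,q)\in F,\ j,j'\in\{1,2,3\}\}.
\]
At most $9|\Sigma|^2<|H|/2$ vectors are excluded. Hence $\pm S\pm S=H$ for every choice of signs. We claim that, for all $h\in H$,
\begin{equation}\label{eq:tau}
\tau(h+S)=\{q:(\tau(h),q)\notin F_1\},\qquad\tau(h-S)=\{q:(\tau(h),q)\notin F_0\}.
\end{equation}
Replacing $F$ by $F^\smile$ replaces $S$ by $-S$, so it suffices to prove the first identity. If $(\tau(h),\tau(h'))\in F$, then $h$ and $h'$ are basis vectors and $h'-h\notin S$. This gives one inclusion.

For the other, let $(\tau(h),q)\notin F$. Suppose first that $h$ vanishes at some coordinate $(q,j)$. If $u_{q,j}-h$ were excluded, its entry $1$ at $(q,j)$ would force $h=u_{p,j'}$ with $(p,q)\in F$, which is impossible. Suppose next that $h$ vanishes at no coordinate $(q,j)$. Then $u_{q,1}-h$ is nonzero at both $(q,2)$ and $(q,3)$. No excluded vector has this property, because $F$ is irreflexive. In both cases, $h+S$ contains a vector labeled $q$.

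\emph{Step 2: random rows.}
Take $n^2$ independent rows. For a row $x$, choose $h_x\in H$ uniformly. Independently, choose $(s_1,\ldots,s_n)\in S^n$ uniformly subject to $\sum_js_j=0$. This condition makes the linear map $\phi_x\colon V\to H$ with $\phi_x(g_j)=s_j$ well defined. Put
\[
\st(x,y):=\tau(h_x+\phi_x(y)),\qquad\eta:=1/|H|.
\]
Since $S+S=H$, a uniform element of $S^n$ has sum zero with probability at least $\eta^2$.

For two rows, the probability that some $(s,s')\in S^2$ occurs at fewer than two coordinates is at most $2\eta^{-6}(1-\eta^2)^{\lfloor n/2\rfloor}$. Thus, with probability tending to one, this happens for no two rows. Assume so. The image of $(\phi_x,\phi_{x'})$ is then a subgroup containing $S^2$, so it is $H^2$. This proves (R1).

Property (R2) is trivial for $\{0\}$, and it follows from~\eqref{eq:tau} for $O_0$ and $O_1$. Let $O$ be long, and let $J$ be a set of $2|S|$ coordinates on which row $x$ takes each value of $S$ twice. If $n/3\ge2|S|$, some element of $O$ has a representative that vanishes on $J$. Fix two of its nonzero entries, and move them to any two distinct coordinates of $J$. This shows that $\phi_x(O)$ contains a translate of a set $\pm S\pm S$. Hence $\phi_x(O)=H$, which proves (R2).

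For (R3), fix $y\in V$, $v\in O$, and $(p,q)\in N_O$. By~\eqref{eq:tau}, we can choose $h,h'$ with labels $p,q$ such that $h'-h$ lies in $\{0\}$, $S$, $-S$, or $H$, according as $O$ is $\{0\}$, $O_1$, $O_0$, or long. We claim that $\phi_x(v)=h'-h$ with probability at least $\eta^4$. This is trivial for $v=0$. Otherwise, take a representative of $v$ with at least two zero entries, and with one nonzero entry if $v\in O_0\cup O_1$ or at least two if $O$ is long. Whatever the other $s_j$ are, suitable values at one or two nonzero entries give $\sum_jv_js_j=h'-h$. Suitable values at two zero entries then give $\sum_js_j=0$. So both events hold with probability at least $\eta^4$ before conditioning, and the claim follows.

Independently of $\phi_x$, we have $h_x+\phi_x(y)=h$ with probability $\eta$. So each row realizes $(p,q)$ at $(y,y+v)$ with probability at least $\eta^5$. Therefore (R3) fails with probability at most $2\cdot9^n|\Sigma|^2(1-\eta^5)^{\lfloor n^2/2\rfloor}$, which tends to zero.
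\end{proof}

\paragraph{Types.}
On the disjoint union $\Omega\cup V$, the \defn{type} of an ordered pair records which of its entries are rows, together with:
\begin{itemize}[nosep]
\item for two rows, whether they are equal;
\item for a row $x$ and a point $y\in V$, the state $\st(x,y)$;
\item for $(y,y')\in V^2$, the orbit of $y'-y$.
\end{itemize}

\begin{lemma}[Closure]\label{lem:closure}
Unions of types are closed under all \CoR\ operations.
\end{lemma}
\begin{proof}
Only composition needs an argument. The possible triangles of types are as follows:
\begin{enumerate}[label=(T\arabic*),nosep]
\item three rows, with any pattern of equalities;
\item three points, with any triple of orbits realized in $V$;
\item two rows and a point, with any two states, which must agree if the rows are equal;
\item a row and two points $y,y'$, with a pair of states in $N_O$, where $y'-y\in O$.
\end{enumerate}
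Every pair extends to every listed triangle in which its type occurs. For (T1), this holds because $|\Omega|\ge3$. For (T2), the group $V\rtimes S_n$ is transitive on the pairs of each type. For (T3), use (R1) for a pair of rows, and (R3) with $v=0$ for a mixed pair. For (T4), use (R3) for a pair of points, and (R2) for a mixed pair. So whether a pair lies in a composition depends only on its type.
\end{proof}

\subsection{The states and the query}

Let $\Sigma$ consist of the states $a_i^c$ and $b_i^{c,c'}$, for $0\le i\le d$ and $c,c'\in\{0,1\}$. These states have \defn{level} $i$ and \defn{direction} $c$. Put $A_i:=\{a_i^0,a_i^1\}$. For $i\ge1$, we say that
\[
a_i^c\text{ \defn{avoids} both states of }A_{i-1},\qquad b_i^{c,c'}\text{ \defn{avoids} }a_{i-1}^{1-c'}.
\]
There are no other avoidances. Define $F=F_1$, and hence $F_0=F_1^\smile$, by
\begin{multline}\label{eq:F}
(p,q)\in F_e\iff(p\text{ has direction }e\text{ and avoids }q)\\
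\text{or }(q\text{ has direction }1-e\text{ and avoids }p).
\end{multline}
A forbidden pair has adjacent levels, and the direction of its upper state determines $e$. So $F_0$ and $F_1$ are irreflexive and disjoint. We may take $\bot=b_0^{0,0}$.

Apply Lemma~\ref{lem:realize}, and let $\mathcal M$ be the structure on $\Omega\cup V$ with the following $E$-edges:
\begin{itemize}[nosep]
\item $(x,x)$ for $x\in\Omega$, and $(y,y+g_j)$ for $y\in V$ and $1\le j\le n$;
\item $(x,y)\in\Omega\times V$ when $\st(x,y)$ has direction $1$;
\item $(y,x)\in V\times\Omega$ when $\st(x,y)\in A_0$.
\end{itemize}

\begin{lemma}[The query finds the levels]\label{lem:query}
For $0\le i\le d$, $x\in\Omega$, and $y\in V$, the formula $\varphi_i(x,y)$ holds in $\mathcal M$ exactly when $\st(x,y)\in A_i$.
\end{lemma}
\begin{proof}
The case $i=0$ is the definition of $E$. Let $p=\st(x,y)$ have direction $c$. The conjuncts after $\varphi_i(x,z)$ in $\varphi_{i+1}$ say that $z\in y+O_c$. By induction and (R2), $\varphi_{i+1}(x,y)$ holds exactly when $(p,a_i^0)$ and $(p,a_i^1)$ both lie in $F_c$.

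This is the case for $p=a_{i+1}^c$. Conversely, by~\eqref{eq:F}, $(p,a_i^c)\in F_c$ forces $p$ to avoid $a_i^c$, so $p$ has level $i+1$. Then $(p,a_i^{1-c})\in F_c$ forces $p$ to avoid $a_i^{1-c}$ as well. Hence $p=a_{i+1}^c$.
\end{proof}

\subsection{The measure}

The four \defn{critical pairs} of level $i$ are the sets $\{a_i^c,b_i^{c,c'}\}$. A set $U\subseteq\Sigma$ \defn{splits} such a pair if it contains exactly one of its states. Define
\[
w_i(U):=2^i\cdot\#\{\text{critical pairs of level $i$ split by }U\},\qquad w(U):=\max_iw_i(U).
\]
The weight $w$ is invariant under complement, and subadditive under union and intersection. For a set $\mathcal O$ of orbits, put
\[
\langle\mathcal O\rangle U:=\{p:(p,q)\in N_O\text{ for some }O\in\mathcal O\text{ and }q\in U\}.
\]

\begin{lemma}[Moves do not increase weight]\label{lem:move}
For all $\mathcal O$ and $U$, we have $w(\langle\mathcal O\rangle U)\le w(U)$.
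\end{lemma}
\begin{proof}
If $U$ is empty or $\mathcal O\subseteq\{\{0\}\}$, then $\langle\mathcal O\rangle U$ is $\varnothing$ or $U$. Assume otherwise. If $\mathcal O$ contains a long orbit, then $\langle\mathcal O\rangle U=\Sigma$. The same holds if it contains both $O_0$ and $O_1$, because $F_0\cap F_1=\varnothing$. So assume that $\mathcal O$ consists of one orbit $O_e$ and possibly $\{0\}$. Since $F_e$ is irreflexive, the orbit $\{0\}$ contributes nothing further. The complement of $\langle\mathcal O\rangle U$ is therefore
\[
D:=\{p:(p,q)\in F_e\text{ for all }q\in U\}.
\]
Fix a level $i$ at which $D$ has a nonempty part $D_i$. Every state of $U$ has level $i+1$ or $i-1$. We show that $w_i(D)\le w(U)$.

\emph{Case 1: $U$ has a state of level $i+1$.}
By~\eqref{eq:F}, every such state has direction $1-e$ and avoids all of $D_i$. Hence $D_i\subseteq A_i$ and $w_i(D)=2^{i+1}|D_i|$. For each $a_i^c\in D_i$, the state $b_{i+1}^{1-e,c}$ does not avoid $a_i^c$, so it is not in $U$. If $a_{i+1}^{1-e}\in U$, this gives $|D_i|$ split pairs of level $i+1$. Otherwise $U$ contains some $b_{i+1}^{1-e,c'}$. This gives one split pair, and it forces $|D_i|=1$. In both cases, $w_i(D)\le w_{i+1}(U)$.

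\emph{Case 2: all states of $U$ have level $i-1$.}
Now $D_i$ consists of the states of direction $e$ that avoid all of $U$. Hence $U\subseteq A_{i-1}$ and
\[
D_i=\{a_i^e\}\cup\{b_i^{e,c'}:a_{i-1}^{c'}\notin U\}.
\]
So $D$ splits $|U|$ pairs of level $i$, and $U$ splits $2|U|$ pairs of level $i-1$. Thus $w_i(D)=w_{i-1}(U)$.
\end{proof}

By Lemma~\ref{lem:closure}, every term $T$ denotes a union of types on $\mathcal M$. Let $T^\to$ be the set of states at which it holds on $\Omega\times V$, and let $T^\gets$ be the corresponding set for $V\times\Omega$. Put $\|T\|:=w(T^\to)+w(T^\gets)$.

\begin{lemma}[Cost of terms]\label{lem:cost}
If $T$ has $\ell$ occurrences of $E$, then $\|T\|\le4\ell$.
\end{lemma}
\begin{proof}
The constants have measure $0$. The set $E^\to$ splits no critical pair, and $E^\gets=A_0$, so $\|E\|=4$. Complement and converse preserve the measure. Union and intersection are subadditive.

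Consider $T_1;T_2$ at a pair $(x,y)\in\Omega\times V$. By (T3), the witnesses in $\Omega$ contribute one of the sets $\varnothing$, $T_2^\to$, or $\Sigma$. By (T4), the witnesses in $V$ contribute $\langle\mathcal O\rangle T_1^\to$, where $\mathcal O$ is the set of orbits of those $v$ for which $T_2$ holds at $(y+v,y)$. Lemma~\ref{lem:move} gives
\[
w\bigl((T_1;T_2)^\to\bigr)\le w(T_1^\to)+w(T_2^\to).
\]
Applying this to $T_2^\smile;T_1^\smile$ gives the same inequality for $\gets$. Hence $\|T_1;T_2\|\le\|T_1\|+\|T_2\|$.
\end{proof}

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
If $T$ agrees with $\varphi_d$ on $\mathcal M$, then $T^\to=A_d$ by Lemma~\ref{lem:query}. So $\|T\|\ge4\cdot2^d$, and Lemma~\ref{lem:cost} gives at least $2^d$ occurrences of $E$. Together with Proposition~\ref{prop:upper}, this proves the bound $2^{\Theta(m)}$.

For equations, use the sentence $\exists x\exists y\,(E(x,x)\land\neg E(y,y)\land\varphi_d(x,y))$, which holds in $\mathcal M$. Build $\mathcal M^-$ in the same way from $\Sigma\setminus A_d$ and the restriction of $F$, choosing one value of $n$ that is large enough for both structures. The proof of Lemma~\ref{lem:query} shows that the sentence fails in $\mathcal M^-$.

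Let $\rho$ replace $a_d^c$ by $b_d^{c,0}$ and fix all other states. The state $b_d^{c,0}$ has the same direction as $a_d^c$, avoids fewer states, and is avoided by none. So $\rho$ maps each $N_O$ into itself. By (T1)--(T4), it maps the triangles of types in $\mathcal M$ to triangles of types in $\mathcal M^-$. Conversely, every triangle of types in $\mathcal M^-$ occurs in $\mathcal M$.

Take an equation with fewer than $2^{d-2}$ occurrences of $E$. By Lemma~\ref{lem:cost}, no subterm splits a critical pair of level $d$, in either orientation. So the value of every subterm on $\mathcal M$ is invariant under $\rho$. By induction, each subterm has the same value in both structures on the types of $\mathcal M^-$. Indeed, for a composition, $\rho$ turns a witnessing triangle in $\mathcal M$ into one in $\mathcal M^-$, and the converse is immediate. Hence the equation holds in both structures or in neither, and it does not express the sentence.
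\end{proof}

\section{Domain size}\label{sec:domain}

We use the folds of~\cite{UN26}. The new observation is that a given circuit needs only $O(2^k)$ of the $4^k$ wedges. A few vertices can be dedicated to each of these.

\begin{proof}[Proof of Proposition~\ref{prop:domain}]
Let $\Lambda$ be the set of subsets of $\{1,\ldots,k\}$, and put $N:=2^k$. A coloring of the edges of a complete graph by $\Lambda$ defines a structure: on color $\lambda$, $P_i$ holds if $i\in\lambda$, and $Q_i$ holds otherwise. Loops satisfy no symbol. Then $G_k$ holds on an edge $(u,v)$ of color $\lambda^c$ exactly when $u$ has an edge of color $\lambda$.

Take a circuit with $g<N/2$ compositions. Assign tables to its gates formally, using~\eqref{eq:table} with $W(\lambda):=\Lambda^2$ and $W(\id):=\{(\lambda,\lambda):\lambda\in\Lambda\}$. Under any coloring, the gates compute these tables, provided that each composition has a witness outside $\{u,v\}$ wherever the third disjunct of~\eqref{eq:table} is true. Call such a coloring \emph{faithful}.

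For each composition with operand tables $X,Y$, put $S_X:=X\cap\Lambda$ and $S_Y:=Y\cap\Lambda$. Choose subsets $S_X',S_Y'$ of sizes $\min(2,|S_X|)$ and $\min(2,|S_Y|)$. Let $\Pi$ consist of all wedges in the sets $S_X'\times S_Y'$, together with all $(\lambda,\lambda)$. Then $|\Pi|\le4g+N<3N$.

Assign a wedge $(\mu_z,\nu_z)\in\Pi$ to each of $n$ vertices $z$, as evenly as possible. Color each edge $\{u,z\}$ independently, by a uniform choice among the four entries $\mu_u,\nu_u,\mu_z,\nu_z$. Fix distinct $u,v,v'$ and a wedge in $\Pi$. Each vertex outside $\{u,v,v'\}$ that is assigned this wedge realizes it at $(u,v)$ with probability at least $1/16$, and these events are independent. The probability that, for some choice of $u,v,v'$ and the wedge, no such vertex succeeds is at most
\[
3Nn^3\exp\Bigl(-\frac1{16}\Bigl(\frac n{3N}-4\Bigr)\Bigr).
\]
This is less than one for $n\ge ckN$ with a suitable constant $c$. So some coloring realizes each wedge of $\Pi$ at least twice at every ordered pair of distinct vertices. This coloring is faithful.

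For one gate, at most two colors $\lambda$ have $\{\lambda\}$ among $S_X$, $S_Y$, and $S_X\cap S_Y$. Indeed, if $S_X\cap S_Y\ne\varnothing$, all such colors coincide. Since $2g<N$, some color $\lambda$ arises in this way for no gate. Fix a vertex $h$, and recolor its $\lambda$-edges by $\lambda^c$. The new coloring is still faithful:
\begin{itemize}[nosep]
\item At distinct $u,v\ne h$, one of the two witnesses is different from $h$.
\item At $(h,v)$ with $v\ne h$, use a wedge of $S_X'\times S_Y'$ whose first color is not $\lambda$. The pair $(v,h)$ is symmetric.
\item At $(u,u)$ with $u\ne h$, every color occurs on an edge at $u$ that avoids $h$.
\item At $(h,h)$, use a color of $S_X\cap S_Y$ other than $\lambda$.
\end{itemize}
So the circuit gives the same answer in both structures at an edge $(h,v)$ of original color $\lambda^c$. But $G_k(h,v)$ changes from true to false.
\end{proof}

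\appendix
\section{The translation bounds}\label{app:upper}

The translation is the classical one~\cite{TG87,Nak22}; see also~\cite{UN26}. Only the count is sharper.

\begin{proposition}\label{prop:upper}
Every \FO\ query of size $m$ has an equivalent circuit with at most $M(\lfloor m/2\rfloor)+m$ compositions and $O(3^{m/6})$ gates. It also has an equivalent term of size $O(m3^{m/6})$.
\end{proposition}
\begin{proof}
Let the query have $L$ atoms and $q$ quantifiers. It has $L-1$ binary connectives, so $m\ge2L-1+q$.

\emph{The translation.}
Represent each atom and each quantified subformula by a binary relation, with a dummy coordinate where needed. Converse changes the orientation. An atom $R(u,u)$ becomes $(R\cap\id);\one$, and other atoms need no composition. Treat $\forall$ as $\neg\exists\neg$.

The body of a quantifier $\exists w$ is a Boolean formula whose leaves are atoms and maximal quantified subformulas. Push negations to these leaves, and expand by distributivity. Clause counts add at $\lor$ and multiply at $\land$. By~\eqref{eq:M}, a subtree with $j$ leaves has at most $M(j)$ clauses. Each leaf has at most two free variables, so each clause has the form $A(u,v)\land B(u,w)\land C(w,v)$. Eliminating $w$ gives $A\cap(B;C)$, with one composition. The part of the query outside all quantifiers is translated directly.

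\emph{Compositions.}
If $q=0$, there are at most $L\le m$ compositions. Otherwise $L\le\lfloor m/2\rfloor$. Let the quantifier bodies have $L_1,\ldots,L_q$ leaves. Counting binary connectives gives $\sum_i(L_i-1)\le L-1$. With each translated leaf shared, \eqref{eq:M} bounds the number of compositions by
\[
L+\sum_iM(L_i)\le L+M(L)+q-1\le M(\lfloor m/2\rfloor)+m .
\]

\emph{Circuit size.}
Store each clause as a triple of gates $(A,B,C)$. A conjunction node with $j$ leaves below it then costs at most $3M(j)$ intersections, and a disjunction node costs nothing. A binary tree with $L_i$ leaves has at most $L_i-j+1$ internal nodes with at least $j\ge2$ leaves below them. To see this, note that the subtree of a lowest such node contains at least $j-2$ internal nodes with fewer than $j$ leaves. So the $i$th body costs $O\bigl(\sum_{j\le L_i}M(j)\bigr)=O(M(L_i))$ gates. The total is $O(M(L)+m)=O(3^{m/6})$.

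\emph{Term size.}
The number of clauses that contain a given leaf of the $i$th body is the product of the clause counts of the sibling subtrees at the conjunctions above it. By~\eqref{eq:M}, this is at most $M(L_i-1)$. Multiplying over nested bodies, each atom or quantified subformula is copied at most $M(L-1)$ times. Each copy accounts for $O(1)$ nodes, which gives $O(mM(L))=O(m3^{m/6})$ in total.
\end{proof}

\end{document}
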